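\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\G}{\mathcal G}
\newcommand{\B}{\mathcal B}
\newcommand{\calL}{\mathcal L}
\newcommand{\inv}{^{-1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\supp}{\operatorname{supp}}

\title{A short proof of the existence of universal modules\\
for proper actions of \'etale groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Universal modules take the place of ample modules in Mao's theory of Roe
algebras for proper actions of \'etale groupoids. Mao proved that they exist over
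proper cocompact groupoid simplicial complexes. We give a short proof that does
not use the simplicial structure and applies to every second countable locally
compact Hausdorff proper space. It consists of a separability argument, a
geometric series and an average over the groupoid. The covering isometries are
adjointable, and one module serves for all neighborhoods of the diagonal.
\end{abstract}

\tableofcontents

\section{Introduction}

The purpose of this paper is to simplify the proof of the existence theorem for
universal modules in \cite{MaoI}. We discuss the statement first and the method
second, starting each time from the classical situation. Throughout, $\G$ is a
second countable locally compact Hausdorff \'etale groupoid with unit space $X$,
and $A$ is a separable $\G$-$C^*$-algebra.

\subsection*{Universal modules}

\subsubsection*{Non-equivariant case}
Let $Z$ be a proper metric space. Every non-degenerate representation of $C_0(Z)$
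on a separable Hilbert space embeds into any ample one by an isometry of
arbitrarily small propagation. For this reason the K-theory of the Roe algebra of
an ample module is an invariant of $Z$; see \cite{HR,WY}.

\subsubsection*{Groupoid-equivariant case}
For a proper $\G$-space $Z$, Mao considers \emph{$Z,\G,A$-modules}: countably
generated $\G$-Hilbert $A$-modules with a non-degenerate equivariant
representation of $C_0(Z)$. A stable module is \emph{universal} if it receives an
equivariant properly supported isometry from every module. The K-theory of its
Roe algebra is then the group $KC_*(Z;\G,A)$ of \cite{MaoI}, which is the target
of the coarse index map of \cite{MaoII}. The existence theorem is the following;
the terms are recalled in sections \ref{sec modules} and \ref{sec complexes}.

\begin{thm}\label{thm Mao}
\textnormal{\cite[Theorem 1.4 and Section 5.4]{MaoI}}
Let $(Y,\Delta)$ be a proper cocompact $\G$-simplicial complex satisfying $(H_1)$
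and $(H_2)$, with $Y$ second countable. For every $\G$-invariant open
neighborhood $U$ of the diagonal in $|\Delta|\times_X|\Delta|$, there is a
universal $|\Delta|,\G,A$-module into which every $|\Delta|,\G,A$-module embeds by
an equivariant controlled isometry with support in $U$.
\end{thm}

We obtain it as a special case of the next result.

\begin{thm}\label{thm main}
Let $Z$ be a second countable locally compact Hausdorff proper $\G$-space. There
is a stable $Z,\G,A$-module $E_Z$ with the following property. For every
$Z,\G,A$-module $E$ and every $\G$-invariant open neighborhood $U$ of the diagonal
in $Z\times_XZ$, there is an adjointable, equivariant, properly supported isometry
$V:E\to E_Z$ with $\supp(V)\subseteq U$. In particular, $E_Z$ is universal. If $Z$
is $\G$-compact, then $V$ is controlled.
\end{thm}

Besides removing the simplicial structure and cocompactness, this adds two things
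to theorem \ref{thm Mao}: the module is independent of $U$, and the isometries
have adjoints.

\subsection*{Construction of universal modules}

\subsubsection*{Non-equivariant case}
A module $H\otimes\ell^2(\mathbb N)$ is ample exactly when $C_0(O)H\neq0$ for all
non-empty open sets $O$. So an ample module can be found without knowing anything
about the shape of $Z$. For each non-empty $O$ in a countable basis, take some
module on which $C_0(O)$ acts non-trivially, and add up infinitely many copies of
all these modules.

\subsubsection*{Groupoid-equivariant case}
We do the same, measuring the size of a module $E$ over $O$ by the ideal $I_O(E)$
of $A$ spanned by inner products of vectors in $C_0(O)E$. There are three steps.
\begin{enumerate}
\item Since $A$ is separable, a countable direct sum $F$ of modules makes all
these ideals as large as possible (lemma \ref{lem maximal}).
\item For any module $E$ and any real $f\in C_c(O)$, a geometric series gives an
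operator $T:E\to F^\infty$, located over $O$, with $T^*T=f^2$
(lemma \ref{lem local}).
\item When $f$ runs through the pieces of a cut-off function, the
$\G$-translates of these operators are the components of an equivariant isometry
into $E_Z=L^2(\G,F)^\infty$ (lemmas \ref{lem cutoff} and \ref{lem average}).
\end{enumerate}

The proof in \cite{MaoI} reduces to finite groups by a slice theorem, returns to
$\G$ by induction and inflation, and applies the equivariant stabilization
theorem. It must then represent $C_0(O)$ on the standard Hilbert module over an
ideal prescribed in advance. This is where barycentric subdivision and the
analysis of special neighborhoods in $|\Delta|$ enter. Our observation is that the
ideal never has to be identified: it is enough that a largest one is attained.
None of the tools just listed is used below, and no result of \cite{MaoI} is used
in the proofs.

Each step has a precedent. The first adapts the separability argument by which
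Thomsen \cite{Thomsen} produced absorbing extensions; see also \cite{GR}. The
second is a local form of a lemma of Brown \cite[Lemma 2.3]{Brown} and of its
Hilbert module version \cite{MP}, \cite[Chapter 7]{Lance}. We prove it by the
telescoping sum familiar from dilation theory \cite{SNF}. The third is the usual
averaging against a cut-off function \cite{Tu}, versions of which appear in
\cite{MP,Paterson,BRppv,Nishikawa}. In particular, Nishikawa \cite{Nishikawa}
treats universal modules for locally compact groups. For \'etale groupoids,
Benameur--Roy \cite{BR} work with open anchor maps, and Guo \cite{Guo} builds
standard modules from fully supported systems of measures on the fibers. We
assume neither.

Section \ref{sec prelim} fixes conventions, and section \ref{sec modules} recalls
the definitions concerning geometric modules. Both theorems are proved in section
\ref{sec construction}.

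\section{Preliminaries}\label{sec prelim}

\subsection{Hilbert modules}

Our reference is \cite{Lance}. An \emph{operator} between Hilbert $A$-modules is a
bounded $A$-linear map, and $\calL(E,F)$ is the space of adjointable operators. We
write $\theta_{\xi,\eta}(e)=\xi\ip{\eta}{e}$ and
$E^\infty=E\otimes\ell^2(\mathbb N)$. The span of $E\ip EE$ is always dense in
$E$. As $A$ is separable, countably generated Hilbert $A$-modules are separable.

\begin{rem}\label{rem adjoint}
Let $T:E\to F$ be an operator. Consider the vectors $\xi\in F$ for which there is
$\xi'\in E$ with $\ip{Te}{\xi}=\ip{e}{\xi'}$ for all $e$. Taking $e=\xi'$ gives
$\|\xi'\|\leqslant\|T\|\|\xi\|$, so these vectors form a closed subspace. Hence
$T$ is adjointable as soon as they have dense span. In particular, an operator
into a direct sum is adjointable if its components are.
\end{rem}

\subsection{Groupoid actions}

Put $\G_x=s\inv(x)$. Let $Z$ be a locally compact Hausdorff $\G$-space, with anchor
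map $\rho$ and fibers $Z_x=\rho\inv(x)$. It is \emph{proper} if
\[P(K,L)=\{\gamma\in\G:\gamma K\cap L\neq\emptyset\}\]
is compact for all compact $K,L\subseteq Z$. A set of the form $\G K$ with $K$
compact is called \emph{$\G$-compact}. In a proper space such a set is closed,
because $\G K\cap L=(P(K,L)K)\cap L$ is compact for each compact $L$. If $W$ is
open then so is $\G W$, because open bisections act by homeomorphisms between open
subsets of $Z$. For a function $f$ on $Z$ and $\gamma\in\G_x$, we define
$f^\gamma$ on $Z_x$ by $f^\gamma(z)=f(\gamma z)$.

We use the standard description of $\G$-Hilbert $A$-modules \cite{LeGall} by
bundles. Such a module $E$ is the space of $C_0$-sections of an upper
semicontinuous bundle $\mathcal E$ over $X$, whose fibers $E_x$ are Hilbert
$A_x$-modules. The groupoid acts continuously and linearly on $\mathcal E$, with
$\gamma(va)=(\gamma v)(\gamma a)$ and $\ip{\gamma v}{\gamma w}=\gamma\ip vw$. An
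operator $T:E\to F$ has fibers $T_x$, which form a continuous map
$\mathcal E\to\mathcal F$. For $\gamma\in\G_x$ we put
\[T^\gamma=\gamma\inv T_{r(\gamma)}\gamma:E_x\to F_x .\]
This map is $A_x$-linear, and $(T^\gamma)^*=(T^*)^\gamma$ if $T$ is adjointable.
The operator $T$ is \emph{equivariant} if $T^\gamma=T_{s(\gamma)}$ for all
$\gamma$.

If $\zeta\in\Gamma_c(\G,s^*\mathcal E)$, then
$x\mapsto\sum_{\gamma\in\G_x}\zeta(\gamma)$ is an element of $E$. This is clear
when $\zeta$ is supported in an open bisection, and a partition of unity gives the
general case.

\section{Geometric modules}\label{sec modules}

From now on $Z$ is a second countable locally compact Hausdorff proper
$\G$-space. The definitions of this section are those of \cite{MaoI}.

\begin{defn}
A \emph{$Z,\G,A$-module}, or simply a \emph{module}, is a countably generated
$\G$-Hilbert $A$-module $E$ with a non-degenerate, $C_0(X)$-linear, equivariant
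representation $\pi:C_0(Z)\to\calL(E)$. Thus $\pi$ has fibers
$\pi_x:C_0(Z_x)\to\calL(E_x)$, and $\pi(f)^\gamma=\pi_x(f^\gamma)$ for
$\gamma\in\G_x$. A module $E$ is \emph{stable} if there is an equivariant unitary
$E\to E^\infty$ intertwining the representations.
\end{defn}

We omit $\pi$ and $\pi_x$ from the notation. By non-degeneracy,
$E_c=\{ge:g\in C_c(Z),\,e\in E\}$ is a dense $A$-submodule of $E$. For an open set
$O\subseteq Z$, let $E_{[O]}$ be the closed span of $C_0(O)E$.

\subsection{Operations on geometric modules}

Countable direct sums of modules are modules, and $E^\infty$ is always stable. For
a module $F$, let $L^2(\G,F)=L^2(\G)\otimes_{C_0(X)}F$, with the diagonal action of
$\G$ and with $C_0(Z)$ acting on the second factor. It is again a module, since
$\G$ is second countable. Explicitly, it is the completion of
$\Gamma_c(\G,s^*\mathcal F)$, its fiber at $x$ is $\ell^2(\G_x,F_x)$, and
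\[\ip\xi\eta(x)=\sum_{\gamma\in\G_x}\ip{\xi(\gamma)}{\eta(\gamma)},\qquad
(f\xi)(\gamma)=f\,\xi(\gamma),\qquad
(\delta\xi)(\gamma)=\delta\,\xi(\gamma\delta).\]
In the last formula $\delta\in\G$, $\xi$ is in the fiber at $s(\delta)$, and
$\gamma\in\G_{r(\delta)}$. We have $L^2(\G,F^\infty)\cong L^2(\G,F)^\infty$.

\subsection{Support of operators}

\begin{defn}
Let $T:E\to F$ be an operator between modules. Its \emph{support} $\supp(T)$ is
the closed set obtained by removing from $Z\times_XZ$ all sets $W_2\times_XW_1$
with $W_1,W_2$ open and $C_0(W_2)\,T\,C_0(W_1)=0$. We call $T$ \emph{properly
supported} if both projections $\supp(T)\to Z$ are proper, and \emph{controlled}
if $\supp(T)$ lies in a $\G$-compact subset of $Z\times_XZ$.
\end{defn}

\begin{defn}
A module is \emph{universal} if it is stable and every module admits an
equivariant properly supported isometry into it.
\end{defn}

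\section{Construction of universal modules}\label{sec construction}

Fix a countable basis $\B$ of $Z$ consisting of relatively compact open sets.

\subsection{Maximal modules}

\begin{defn}
For a module $E$ and an open set $O$, let $I_O(E)\subseteq A$ be the closed span
of $\ip{E_{[O]}}{E_{[O]}}$. A module $F$ is \emph{maximal} if
$I_O(E)\subseteq I_O(F)$ for every module $E$ and every $O\in\B$.
\end{defn}

\begin{lem}\label{lem maximal}
A maximal module exists.
\end{lem}
\begin{proof}
For $O\in\B$, let $J_O$ be the set of $a\in A$ that belong to $I_O(E)$ for some
module $E$. As a subset of a separable metric space, $J_O$ contains a dense
sequence $(a_{O,n})_n$. Choose modules $E_{O,n}$ with $a_{O,n}\in I_O(E_{O,n})$,
and put $F=\bigoplus_{O,n}E_{O,n}$. Then $I_O(F)$ is closed and contains every
$a_{O,n}$, so it contains $J_O$.
\end{proof}

\begin{lem}\label{lem local}
Let $F$ be a maximal module, $E$ a module, $O\in\B$, and $f\in C_c(O)$ a real
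function. There is $T\in\calL(E,F^\infty)$ such that $T^*T=f^2$ and
$TE\subseteq(F^\infty)_{[O]}$.
\end{lem}
\begin{proof}
Take a dense sequence $(\xi_n,\eta_n)_n$ in $F_{[O]}\times E$. Put
$b_n=t_n\theta_{\xi_n,\eta_n}\in\calL(E,F)$, with $t_n>0$ so small that
$\sum_n\|b_n\|^2\leqslant1$, and let $h=\sum_nb_n^*b_n$. Since
$b_n^*b_n\leqslant h\leqslant1$,
\[\|(1-h)^Nb_n^*\|^2=\|(1-h)^Nb_n^*b_n(1-h)^N\|
\leqslant\|h(1-h)^{2N}\|\leqslant\frac1{2N+1}.\]
Hence the contractions $(1-h)^N$ tend to zero pointwise on the closed span of the
vectors $b_n^*\zeta=t_n\eta_n\ip{\xi_n}{\zeta}$, $\zeta\in F$. This closed span
contains $E\cdot I_O(F)$. By maximality it contains
$E_{[O]}\ip{E_{[O]}}{E_{[O]}}$, and therefore all of $E_{[O]}$.

For $e\in E$, put $v=fe\in E_{[O]}$ and
\[T_{n,k}\,e=b_n(1-h)^{k/2}v\in F_{[O]}\qquad(n,k\geqslant0).\]
Then
\[\sum_{k<N}\sum_n\ip{T_{n,k}e}{T_{n,k}e}
=\sum_{k<N}\ip{v}{h(1-h)^kv}=\ip vv-\ip{v}{(1-h)^Nv},\]
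which tends to $\ip vv$ in norm. The terms are positive, so the double series
converges unconditionally. Thus $Te=(T_{n,k}e)_{n,k}$ defines an operator into
$\bigoplus_{n,k}F_{[O]}=(F^\infty)_{[O]}$ with $\ip{Te}{Te}=\ip{fe}{fe}$. Each
$T_{n,k}$ belongs to $\calL(E,F)$, so $T\in\calL(E,F^\infty)$ by remark
\ref{rem adjoint}, and $T^*T=f^2$.
\end{proof}

\subsection{Averaging over the groupoid}

The next lemma is the usual construction of a cut-off function (cf.\ \cite{Tu}),
with the pieces kept separate.

\begin{lem}\label{lem cutoff}
Let $U$ be a $\G$-invariant open neighborhood of the diagonal in $Z\times_XZ$.
There is a countable family of sets $O_i\in\B$ and real functions
$f_i\in C_c(O_i)$ such that
\begin{enumerate}
\item each compact subset of $Z$ meets $\G\overline{O_i}$ for only finitely many
$i$;
\item $\sum_i\sum_{\gamma\in\G_{\rho(z)}}f_i(\gamma z)^2=1$ for all $z\in Z$;
\item the set $S=\bigcup_i\G(\overline{O_i}\times_X\overline{O_i})$ is closed in
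$Z\times_XZ$ and contained in $U$, and both projections $S\to Z$ are proper.
\end{enumerate}
\end{lem}
\begin{proof}
Exhaust $Z$ by relatively compact open sets $W_n$ with
$\overline{W_n}\subseteq W_{n+1}$ and $W_{-1}=W_0=\emptyset$. Every orbit meets
one of the compact sets $K_n=\overline{W_n}\setminus\G W_{n-1}$, $n\geqslant1$,
and $K_n$ is disjoint from the closed set $\G\overline{W_{n-2}}$. So $K_n$ is
covered by finitely many sets $\{g>0\}$, where $0\leqslant g\in C_c(O)$ and
$O\in\B$ satisfies
\[\overline O\times_X\overline O\subseteq U,\qquad
\overline O\cap\G\overline{W_{n-2}}=\emptyset.\]
Let $(O_i,g_i)_i$ list the pairs chosen for all $n$. Then (1) holds, since each
compact set lies in some $W_m$.

The function $\sigma(z)=\sum_i\sum_{\gamma\in\G_{\rho(z)}}g_i(\gamma z)^2$ is
invariant and strictly positive. For $z$ in a compact set $K$, only finitely many
$i$ contribute, and only $\gamma$ in the compact sets $P(K,\overline{O_i})$. A
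partition of unity subordinate to open bisections therefore writes $\sigma|_K$ as
a finite sum of continuous functions. So $\sigma$ is finite and continuous, and
the functions $f_i=g_i/\sqrt\sigma$ satisfy (2).

We have $S\subseteq U$ because $U$ is invariant. Let $p:Z\times_XZ\to Z$ be either
projection and let $K\subseteq Z$ be compact. By (1), the set
$C=\bigcup_iP(\overline{O_i},K)(\overline{O_i}\times_X\overline{O_i})$ is compact.
Hence so is $S\cap p\inv(K)=C\cap p\inv(K)$, and $p|_S$ is proper. Every point of
$Z\times_XZ$ has a neighborhood of the form $p\inv(K)$, so $S$ is also closed.
\end{proof}

\begin{lem}\label{lem average}
Let $(O_i,f_i)_i$ and $S$ be as in lemma \ref{lem cutoff}. Let $E$ and $M$ be
modules, and suppose that $T_i\in\calL(E,M)$ satisfy $T_i^*T_i=f_i^2$ and
$T_iE\subseteq M_{[O_i]}$. Then
\[(Ve)_i(\gamma)=T_i^\gamma\,e(s(\gamma))\qquad(e\in E_c,\ \gamma\in\G)\]
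defines an adjointable equivariant isometry $V:E\to\bigoplus_iL^2(\G,M)$ with
$\supp(V)\subseteq S$.
\end{lem}
\begin{proof}
For $\gamma\in\G_x$, put $O_i^\gamma=\{z\in Z_x:\gamma z\in O_i\}$. Translating
the hypotheses by $\gamma$ gives $(T_i^\gamma)^*T_i^\gamma=(f_i^\gamma)^2$ and
$T_i^\gamma E_x\subseteq\overline{C_0(O_i^\gamma)M_x}$. Consequently
\begin{equation}\label{eq vanish}
T_i^\gamma g=0\quad\text{and}\quad gT_i^\gamma=0
\qquad\text{if $g\in C_0(Z)$ vanishes on $O_i^\gamma$.}
\end{equation}

\emph{Isometry.} Let $e=ge'$ with $g\in C_c(Z)$. Each $(Ve)_i$ is a continuous
section of $s^*\mathcal M$. By \eqref{eq vanish} it vanishes outside the compact
set $P(\supp g,\overline{O_i})$, which is empty for all but finitely many $i$. So
$Ve$ is well defined, the following sum is finite, and lemma \ref{lem cutoff}(2)
gives
\[\ip{Ve}{Ve}(x)=\sum_i\sum_{\gamma\in\G_x}
\ip{e'(x)}{|g|^2(f_i^\gamma)^2e'(x)}=\ip{e'(x)}{|g|^2e'(x)}=\ip ee(x).\]
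As $V$ is $A$-linear on $E_c$, it extends to an isometry on $E$. By continuity,
its fiber at $x$ is $v\mapsto(T_i^\gamma v)_{i,\gamma\in\G_x}$ on all of $E_x$.

\emph{Equivariance.} For $\delta\in\G$, $v\in E_{s(\delta)}$ and
$\gamma\in\G_{r(\delta)}$,
\[(\delta V_{s(\delta)}v)_i(\gamma)=\delta\,T_i^{\gamma\delta}v
=T_i^\gamma\delta v=(V_{r(\delta)}\delta v)_i(\gamma).\]

\emph{Adjoint.} Place $\xi\in\Gamma_c(\G,s^*\mathcal M)$ in the $i$-th summand.
Then $\xi'(x)=\sum_{\gamma\in\G_x}(T_i^*)^\gamma\xi(\gamma)$ defines an element of
$E$ with $\ip{Ve}\xi=\ip e{\xi'}$ for all $e$. Such vectors $\xi$ have dense span,
so $V$ is adjointable by remark \ref{rem adjoint}.

\emph{Support.} Since $S$ is closed, any point outside $S$ has a neighborhood
$W_2\times_XW_1$ disjoint from $S$, with $W_1,W_2$ open. As
$O_i^\gamma\times O_i^\gamma\subseteq S$, no set $O_i^\gamma$ meets both $W_1$ and
$W_2$. For $g_1\in C_0(W_1)$ and $g_2\in C_0(W_2)$, \eqref{eq vanish} then gives
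$g_2T_i^\gamma g_1=0$ for all $i$ and $\gamma$. Thus $g_2Vg_1=0$, and the point is
not in $\supp(V)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm main}]
Let $F$ be a maximal module (lemma \ref{lem maximal}), and let $E_Z$ be the stable
module $L^2(\G,F)^\infty$. Given $E$ and $U$, choose $(O_i,f_i)_i$ by lemma
\ref{lem cutoff}, and then $T_i\in\calL(E,F^\infty)$ by lemma \ref{lem local}.
Lemma \ref{lem average} gives an adjointable equivariant isometry $V$ from $E$ to
$\bigoplus_iL^2(\G,F^\infty)$, which is a direct summand of the module $E_Z$. Its
support is a closed subset of $S$. So $V$ is properly supported and
$\supp(V)\subseteq U$, by lemma \ref{lem cutoff}(3). If $Z=\G K$ with $K$ compact
and $p$ is either projection, then $S=\G(S\cap p\inv(K))$ is $\G$-compact, and $V$
is controlled.
\end{proof}

\subsection{Groupoid simplicial complexes}\label{sec complexes}

It remains to see that the spaces in theorem \ref{thm Mao} are covered by theorem
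\ref{thm main}. We recall the terminology of \cite{Mao26,MaoI}.

\begin{defn}
A \emph{$\G$-simplicial complex} $(Y,\Delta)$ consists of a locally compact
Hausdorff $\G$-space $Y$, whose anchor map is a local homeomorphism, and a
$\G$-invariant family $\Delta$ of non-empty subsets of fibers of $Y$. The family
is closed under taking non-empty subsets, and its members have at most $n+1$
points for some fixed $n$. The complex is \emph{proper} if $Y$ is, and
\emph{cocompact} if the vertex set $\{y:\{y\}\in\Delta\}$ is $\G$-compact. The two
hypotheses are:
\begin{itemize}
\item[$(H_1)$] for compact $K\subseteq Y$, the set
$C_K=\{y:\{y,y'\}\in\Delta\text{ for some }y'\in K\}$ is compact;
\item[$(H_2)$] for each $m$, the set
$D_m=\{(y_0,\dots,y_m):\{y_0,\dots,y_m\}\in\Delta\}$ is closed in $Y^{m+1}$.
\end{itemize}
The \emph{realization} $|\Delta|$ is the set of probability measures on $Y$ whose
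support belongs to $\Delta$. It carries the weak topology defined by
$C_c(Y,\mathbb R)$, and $\G$ acts by translating measures.
\end{defn}

The following facts are known \cite[Section 3]{Mao26}, and are largely presupposed
by the statement of theorem \ref{thm Mao}. We include a proof for completeness.

\begin{prop}\label{prop realization}
Under the hypotheses of theorem \ref{thm Mao}, $|\Delta|$ is a second countable
locally compact Hausdorff proper $\G$-compact $\G$-space.
\end{prop}
\begin{proof}
Evaluation on a countable uniformly dense subset of $C_c(Y,\mathbb R)$ embeds
$|\Delta|$ in $\mathbb R^{\mathbb N}$. So $|\Delta|$ is metrizable and second
countable. Let $\Sigma$ be the standard $n$-simplex and consider the continuous
equivariant surjection
\[q:D_n\times\Sigma\to|\Delta|,\qquad q(y,t)=\textstyle\sum_jt_j\delta_{y_j}.\]
For compact $K\subseteq Y$, the set $R_K=\{\mu\in|\Delta|:\supp\mu\subseteq K\}$ is
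the image of $(D_n\cap K^{n+1})\times\Sigma$, so it is compact by $(H_2)$. The open
sets $\{\mu:\mu(\varphi)>0\}$, for $0\leqslant\varphi\in C_c(Y)$, cover $|\Delta|$.
Each lies in the corresponding set $R_{C_{\supp\varphi}}$, which is compact by
$(H_1)$. Hence $|\Delta|$ is locally compact, and each of its compact subsets lies
in some $R_K$.

In particular, every convergent sequence in $|\Delta|$ has a subsequence that
lifts under $q$ to a convergent sequence. Continuity of the anchor map and of the
action on $|\Delta|$ therefore follows from their continuity on $Y$. The action is
proper because, for compact $L,L'\subseteq R_K$, the set $P(L,L')$ is closed and
contained in the compact set $P(K,K)$. Finally, if the vertex set is $\G K$ with
$K$ compact, then $|\Delta|=\G R_{C_K}$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm Mao}]
By proposition \ref{prop realization}, theorem \ref{thm main} applies to the
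$\G$-compact space $Z=|\Delta|$.
\end{proof}

\begin{rem}
Combining theorem \ref{thm main} with \cite[Theorem 1.3(1)]{MaoI}, the group
$KC_*(Z;\G,A)$ is the K-theory of a single Roe algebra, that of $E_Z$, for every
second countable locally compact Hausdorff proper $\G$-space $Z$. The maps into
this algebra can be taken of the usual form $T\mapsto VTV^*$. Unlike the module
built in \cite{MaoI}, the one supplied by lemma \ref{lem maximal} is not explicit.
However, any maximal module $F$ may be used in its place.
\end{rem}

\end{document}
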